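# Duality for two-locus Fleming–Viot processes with selection and recombination: a proof of the Hill–Robertson effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the Fleming–Viot (Wright–Fisher) diffusion for two linked loci with two alleles each, under additive selection, mutation and recombination, started in linkage equilibrium. Hill and Robertson found by simulation in 1966 that the two loci interfere with each other. Analytic confirmations have, to our knowledge, been confined to limiting regimes.

We prove the effect for all values of the parameters. The expected linkage disequilibrium between the favoured alleles is strictly negative at every positive time and in equilibrium. The expected frequency and the fixation probability of a favoured allele lie strictly between their neutral and one-locus values. Without mutation, the two fixation events are negatively correlated.

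The proofs use a function-valued dual, whose duality relation has a remainder of fixed sign, and a set-valued dual. We also show that with three loci the expected linkage disequilibrium can be positive.

**Keywords:** Fleming–Viot process, duality, selection, recombination, Hill–Robertson effect, fixation probability.

**Contents.** 0 Background and motivation. 1 The model. 2 Function-valued dual. 3 Set-valued dual. 4 Application: The Hill–Robertson effect.

## 0 Background and motivation

We use duality to determine how selection at one locus affects selection at a linked locus in a finite population.

At an isolated locus, an allele with scaled advantage $s>0$ and initial frequency $p$ fixes with probability (Kimura [K])
$$\Phi_s(p)=\frac{1-e^{-2sp}}{1-e^{-2s}}.\tag{0.1}$$
Now take two linked loci, with favoured alleles of advantages $s_1,s_2$ and initial frequencies $p_1,p_2$. Let fitness be additive. The covariance $D$ of the two alleles within the population is the *linkage disequilibrium*, and we suppose that it is initially zero.

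In an infinite population $D$ remains zero and linkage has no effect. In a finite population resampling makes $D$ fluctuate. Hill and Robertson [HR] simulated this situation and concluded that the loci hinder each other. In the diffusion model the assertion is
$$E[D(t)]<0\quad(t>0),\qquad P[\text{the favoured allele fixes at locus 1}]<\Phi_{s_1}(p_1).\tag{0.2}$$

Felsenstein [F] named this the Hill–Robertson effect and identified it as the mechanism behind the arguments of Fisher and Muller for the advantage of recombination. Birky and Walsh [BW] argued that linked selection lowers the fixation probability of advantageous alleles and raises that of deleterious ones. McVean and Charlesworth [MC] simulated the corresponding loss of efficacy of selection in equilibrium.

The analytic work known to us treats limiting regimes:

- Barton [B] uses a branching process in a deterministic background.
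- Barton and Otto [BO] expand in the inverse population size.
- Good [G] treats rare alleles.
- Cuthbertson, Etheridge and Yu [CEY] and Bossert and Pfaffelhuber [BP] prove limit theorems for competing strong sweeps.
- Lessard and Kermany [LK], the closest work, expand the fixation probability along the ancestral graph of [KN] and [DK]. They confirm the effect for sufficiently small selection and recombination.

For general parameters the moment equations do not close, and $D(t)$ takes both signs. We prove (0.2) for *all* selection intensities, recombination rates and initial frequencies, together with its extensions to recurrent mutation and to equilibrium (Theorems 3 and 4). The first inequality in (0.2) fails for three loci (Theorem 5).

Our duals are related to those of Dawson and Greven [DG]. They let selection act on products of indicators by the rule
$$f\longrightarrow 1_Cf\otimes 1+1_{C^c}\otimes f,\tag{0.3}$$
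where $C$ is the set of favoured types. They then couple the summands so that cancellations become visible. This turns a signed dual into a nonnegative one, and then into a set-valued one.

We use two duals of a similar form. In Section 2 we couple the two products of indicators whose difference represents $D$. Every transition then either keeps one factor $D$, with a nonnegative coefficient, or produces the square $D^2$. We stop the expansion at the square and show that its total coefficient is negative. In Section 3 a set-valued dual gives the complementary lower bounds.

Two ingredients have other sources. Ordering two-locus moments by powers of $D$ is used for loose-linkage expansions in [JS]. The chain in Section 3 is the line-counting process of [LKBW], with a reset at recombination events like the one in [AB].

## 1 The model

### 1.1 Ingredients

**(α)** The *type space* is $\mathbb I=\{0,1\}^2$ and the state is a probability vector $x=(x_u)_{u\in\mathbb I}$. We write
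$$p_1=x_{10}+x_{11},\quad p_2=x_{01}+x_{11},\quad q_i=1-p_i,\quad v(p)=p(1-p),$$
$$D=x_{11}-p_1p_2=x_{11}x_{00}-x_{10}x_{01}.$$
Since $D$ equals $v(p_i)$ times a difference of two conditional probabilities,
$$|D|\le v(p_i),\qquad i=1,2.\tag{1.1}$$

**(β)** The *fitness* is $\chi(u)=s_1u_1+s_2u_2$, with mean $\bar\chi=s_1p_1+s_2p_2$. We take $s_1,s_2>0$. This only means that the fitter allele at each locus is called 1.

**(γ)** *Mutation* at locus $i$ changes $0$ to $1$ at rate $\alpha_i\ge0$ and $1$ to $0$ at rate $\beta_i\ge0$. Let $\mathcal M$ be the resulting rate matrix on $\mathbb I$. Put $\theta_i=\alpha_i+\beta_i$ and $m_i(p)=\alpha_i-\theta_ip$.

**(δ)** *Recombination* occurs at rate $r\in[0,\infty)$. We write $x^\ast$ for the product of the two marginals of $x$, and put
$$\kappa=1+r+\theta_1+\theta_2 .$$

The resampling rate is 1. For a haploid Wright–Fisher population of size $N$, each parameter is therefore $N$ times its value per generation.

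### 1.2 The martingale problem

**Definition 1.1 (Two-locus diffusion).** The process $(X_t)_{t\ge0}$ is the solution of the martingale problem for
$$LF=\frac12\sum_{u,w}x_u(\delta_{uw}-x_w)\partial_u\partial_wF+\sum_u\Big[x_u(\chi(u)-\bar\chi)+(x\mathcal M)_u+r(x^\ast_u-x_u)\Big]\partial_uF .$$
We write $p_i(t)$ and $D(t)$ for $p_i(X_t)$ and $D(X_t)$. □

The martingale problem for a Wright–Fisher operator on a simplex is well-posed when the drift is Lipschitz and does not point outward at the boundary ([EK], Section 8.2). This covers $L$ and the other Wright–Fisher diffusions below.

For one locus with parameters $s,\alpha,\beta$, and for $\gamma>0$, define
$$Gf=\tfrac12vf''+(sv+m)f',\qquad A^\gamma f=Gf+\gamma v'f'+sv'f.\tag{1.2}$$
A subscript $i$ means that the operator has the parameters of locus $i$ and acts on $p_i$.

We compare $p_i(t)$ with two objects, both started at $p_i(0)$:

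- the *one-locus diffusion* $\hat p_i(t)$, with generator $G_i$;
- the *neutral mean* $\bar p_i(t)$, which solves $\frac{d}{dt}\bar p_i=m_i(\bar p_i)$.

Put
$$\Gamma(F,\tilde F)=L(F\tilde F)-FL\tilde F-\tilde FLF.$$
This is the covariance under $x$ of the functions $u\mapsto\partial_uF$ and $u\mapsto\partial_u\tilde F$. The selection part of $L$ is $s_1\Gamma(p_1,\cdot)+s_2\Gamma(p_2,\cdot)$. We use the coordinates $(p_1,p_2,D)$, as in [OK].

**Lemma 1.2 (Generator relation).** For $\phi=\phi(p_1,p_2)\in C^2([0,1]^2)$ and $s_1,s_2\ge0$,
$$L\phi=(G_1+G_2)\phi+D\,K\phi,\tag{1.3}$$
$$L(\phi D)=D\,(A_1^1+A_2^1-\kappa)\phi+D^2K\phi,\tag{1.4}$$
where, with $\partial_i=\partial/\partial p_i$,
$$K=\partial_1\partial_2+s_2\partial_1+s_1\partial_2=\tfrac12\big[\partial_1(\partial_2+2s_2)+(\partial_1+2s_1)\partial_2\big].\tag{1.5}$$
Moreover $\Gamma(D,D)\le v(p_1)$, and $\Gamma(D,D)=v(p_1)v(p_2)$ when $D=0$. □

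**Proof.** Up to terms that do not depend on $u$, we have $\partial_up_i=u_i-p_i$ and $\partial_uD=(u_1-p_1)(u_2-p_2)$. This gives the claims about $\Gamma(D,D)$. Since $(u_i-p_i)^2=v(p_i)+v'(p_i)(u_i-p_i)$, it also gives
$$\Gamma(p_i,p_i)=v(p_i),\qquad\Gamma(p_1,p_2)=D,\qquad\Gamma(p_i,D)=v'(p_i)D .$$
Resampling, recombination and mutation send $D$ to $-D$, $-rD$ and $-(\theta_1+\theta_2)D$ respectively. Hence
$$Lp_1=s_1v(p_1)+m_1(p_1)+s_2D,\qquad LD=\big(s_1v'(p_1)+s_2v'(p_2)-\kappa\big)D,$$
and symmetrically for $Lp_2$. The chain rule gives (1.3). Then $L(\phi D)=DL\phi+\phi LD+\Gamma(\phi,D)$ gives (1.4). q.e.d.

## 2 Function-valued dual

**Outline of Section 2.** Subsection 2.1 constructs the dual and Subsection 2.2 proves the duality relation. Subsection 2.3 determines the sign of its remainder, which is the central step. Subsection 2.4 explains the construction in terms of ancestral lines.

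### 2.1 The duality function and the dual process

Let $C_i=\{u:u_i=1\}$. The states of the dual are the functions
$$\mathcal F_{k,l}=(1_{11}\otimes1_{00}-1_{10}\otimes1_{01})\otimes1_{C_1^c}^{\otimes k}\otimes1_{C_2^c}^{\otimes l},\qquad k,l\in\mathbb N_0 .$$
The duality function is
$$\int\mathcal F_{k,l}\,dx^{\otimes(k+l+2)}=Dq_1^kq_2^l .$$
The indices $k$ and $l$ evolve independently by the following chain, with $\gamma=1$ and the parameters of the respective locus. The value $\gamma=\frac12$ is needed in Section 4.

**Definition 2.1 (Dual chain).** The chain $(N_t)$ on $\mathbb N_0\cup\{\dagger\}$ jumps from $k$

- to $k+1$ at rate $(k+2)s$;
- to $k-1$ at rate $\binom k2+(\gamma+\beta)k$;
- to the trap $\dagger$ at rate $(\gamma+\alpha)k$.

Let $\mathcal S$ be the set of nonzero functions $a(p)=\sum_k\pi(k)(1-p)^k$ on $[0,1]$ with $\pi\ge0$ and $\sum_kk^n\pi(k)<\infty$ for every $n$. For $a\in\mathcal S$ put
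$$T^\gamma_ta(p)=e^{st}\sum_k\pi(k)\,E_k\big[(1-p)^{N_t};\,N_t\ne\dagger\big].\qquad\square$$

Functions in $\mathcal S$ are smooth, nonnegative, nonincreasing and convex.

**Lemma 2.2 (One-locus evolution).** Let $a\in\mathcal S$ and $a_t=T^\gamma_ta$. Then $a_t\in\mathcal S$, the function $(t,p)\mapsto a_t(p)$ is smooth on $[0,\infty)\times[0,1]$, and
$$\partial_ta_t=A^\gamma a_t.$$
For $t>0$ we have $a_t>0$ and $a_t'<0$ on $[0,1]$. □

**Proof.** Put $q=1-p$, so that $v'=2q-1$. Direct differentiation gives
$$A^\gamma q^k=\Big[\tbinom k2+(\gamma+\beta)k\Big](q^{k-1}-q^k)+(k+2)s\,(q^{k+1}-q^k)+\big[s-(\gamma+\alpha)k\big]q^k.\tag{2.1}$$

Until it is trapped, $N_t+2$ is dominated by a Yule process of rate $s$. The $n$-th moment at time $t$ of that process, started from $k+2$, is at most $C_{n,t}(k+2)^n$. Hence the coefficients $\pi_t(k)$ of $a_t$ decay faster than any power of $k$, locally uniformly in $t$.

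The numbers $e^{-st}\pi_t(k)$ satisfy the forward equations of the chain, which are tridiagonal with polynomial rates. We may therefore differentiate the series term by term, any number of times. By (2.1), the forward equations say that $\partial_ta_t=A^\gamma a_t$.

The states in $\mathbb N_0$ communicate. So for $t>0$ we have $a_t\ge\pi_t(0)>0$ and $-a_t'\ge\pi_t(1)>0$. q.e.d.

### 2.2 Duality relation

**Theorem 1 (Duality relation with quadratic remainder).** Let $a,b\in\mathcal S$. Put $a_t=T^1_ta$ with the parameters of locus 1, and $b_t=T^1_tb$ with those of locus 2. Define
$$R_t=\tfrac12\Big[(-a_t')(p_1)\,(b_t'+2s_2b_t)(p_2)+(a_t'+2s_1a_t)(p_1)\,(-b_t')(p_2)\Big].\tag{2.2}$$
Then for every initial state $x$, with coordinates $p_1,p_2,D$, and every $t\ge0$,
$$E_x\big[a(p_1(t))\,b(p_2(t))\,D(t)\big]=e^{-\kappa t}a_t(p_1)b_t(p_2)D-\int_0^te^{-\kappa\tau}E_x\big[(D^2R_\tau)(X_{t-\tau})\big]\,d\tau.\tag{2.3}$$
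□

**Proof of Theorem 1.** Let $F_\tau=e^{-\kappa\tau}a_\tau(p_1)b_\tau(p_2)D$. By (1.4), (1.5) and Lemma 2.2,
$$(L-\partial_\tau)F_\tau=-e^{-\kappa\tau}D^2R_\tau .$$
The function $F$ is smooth and the state space is compact. Dynkin's formula for $\sigma\mapsto F_{t-\sigma}(X_\sigma)$ on $[0,t]$ gives (2.3). q.e.d.

### 2.3 The sign of the remainder

**Definition 2.3 (Admissible functions).** A function $a\in\mathcal S$ is *admissible* for a locus with selection intensity $s$ if $a'+2sa\ge0$ on $[0,1]$. □

The constant $1$ is admissible. So is $\Phi_s'$, which is a positive multiple of
$$e^{-2sp}=\sum_ke^{-2s}\frac{(2s)^k}{k!}(1-p)^k .$$

**Proposition 2.4 (Preservation of admissibility).** Let $a$ be admissible, $\gamma\ge\frac12$ and $a_t=T_t^\gamma a$.

(a) The function $a_t$ is admissible for every $t\ge0$.

(b) If $\gamma=1$ and $t>0$, then $a_t'+2sa_t>0$ on $[0,1]$.

(c) If $\gamma=1$, then $\|a_t\|_\infty\le e^{2s+\theta t}\|a\|_\infty$. □

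**Proof.** *Step 1 (An equation for $c_t=a_t'+2sa_t$).* Put $Bf=Gf+(\gamma+\frac12)v'f'$. Using $v''=-2$ and $m'=-\theta$, we find for smooth $f$ that
$$(A^\gamma f)'=Bf'+(2sv'-\theta-2\gamma)f'-2sf,$$
$$2sA^\gamma f=B(2sf)-sv'f'+2s^2v'f .$$
Adding these identities for $f=a_t$ gives
$$\partial_tc_t=Bc_t+(sv'-\theta-2\gamma)c_t+2s(\theta+2\gamma-1)a_t.\tag{2.4}$$
The last term is nonnegative because $\gamma\ge\frac12$.

*Step 2 (Minimum principle).* If $f\in C^2[0,1]$ attains its minimum at $p_0$, then $Bf(p_0)\ge0$. This is clear for interior $p_0$. At the endpoints it follows from
$$Bf(0)=(\alpha+\gamma+\tfrac12)f'(0),\qquad Bf(1)=-(\beta+\gamma+\tfrac12)f'(1).$$

Suppose that $\tilde c=e^{-st}c_t$ has a negative minimum over $[0,T]\times[0,1]$. Since $c_0\ge0$, it is attained at a positive time, so $\partial_t\tilde c\le0$ there. At the same point (2.4) gives
$$\partial_t\tilde c\ge(sv'-s-\theta-2\gamma)\,\tilde c>0 .$$
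This contradiction proves (a).

Now let $\gamma=1$ and suppose that $c_t(p_0)=0$ for some $t>0$. By (a) this is a minimum in both variables, so $\partial_tc_t(p_0)=0$. But (2.4) gives $\partial_tc_t(p_0)\ge2s(1+\theta)a_t(p_0)>0$. This proves (b).

*Step 3 (Growth).* We have
$$A^1f=\big(\tfrac12vf'+(sv+m+\tfrac12v')f\big)'+(1+\theta)f.$$
With $I_t=\int_0^1a_t\,dp$ this yields
$$\frac{dI_t}{dt}=(1+\theta)I_t-(\alpha+\tfrac12)a_t(0)-(\beta+\tfrac12)a_t(1).$$
Convexity of $a_t$ gives $\frac12(a_t(0)+a_t(1))\ge I_t$. Hence $dI_t/dt\le\theta I_t$.

By (a), $e^{2sp}a_t(p)$ is nondecreasing in $p$. Therefore $\|a_t\|_\infty=a_t(0)\le e^{2s}I_t$, and (c) follows. q.e.d.

Let $a,b$ be admissible for loci 1 and 2. Lemma 2.2 and Proposition 2.4 show that, for $\tau>0$,
$$0<R_\tau\le4s_1s_2\,a_\tau b_\tau,\qquad e^{-\kappa\tau}a_\tau b_\tau\le e^{2s_1+2s_2}\|a\|_\infty\|b\|_\infty\,e^{-(1+r)\tau}.\tag{2.5}$$

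**Corollary 2.5 (Weighted linkage disequilibrium).** Let $a,b$ be admissible for loci 1 and 2.

(a) If initially $D\le0$ and $0<p_1,p_2<1$, then $E_x[a(p_1(t))b(p_2(t))D(t)]<0$ for all $t>0$.

(b) If all four mutation rates are positive and $\Pi$ is a stationary law, then $\int a(p_1)b(p_2)D\,d\Pi<0$. □

**Proof.** (a) By (2.3) and (2.5), it suffices that $E_x[D(\sigma)^2]>0$ for all small $\sigma>0$. If $D<0$ initially, this holds by continuity. If $D=0$ initially, it holds because $LD^2(x)=v(p_1)v(p_2)>0$.

(b) Integrate (2.3) against $\Pi$ and let $t\to\infty$. By (2.5),
$$\int abD\,d\Pi=-\int_0^\infty e^{-\kappa\tau}\int D^2R_\tau\,d\Pi\,d\tau .$$
It remains to prove
$$\Pi(D\ne0)>0.\tag{2.6}$$

Suppose that (2.6) fails. Then $0=\int LD^2\,d\Pi=\int p_1q_1p_2q_2\,d\Pi$. Among the products of distinct factors from $\{p_1,q_1,p_2,q_2\}$, choose one, $\phi$, with $\int\phi\,d\Pi=0$ and as few factors as possible. It has at least one factor.

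We have
$$Gp=\alpha+(sq-\theta)p,\qquad Gq=\beta-(sp+\theta)q,\qquad G(pq)=\alpha q+\beta p+(sv'-1-2\theta)pq .$$
So $(G_1+G_2)\phi$ is $\phi$ times a bounded function, plus a combination with positive coefficients of products with one factor fewer. By the choice of $\phi$, its integral is positive. By (1.3) and stationarity, its integral is zero. This contradiction proves (2.6). q.e.d.

### 2.4 Historical interpretation

This subsection is not used in the proofs.

The first two variables of $\mathcal F_{k,l}$ describe a sampled pair which differs at both loci. Each of the two summands contains exactly one copy of each allele. The rule (0.3) therefore attaches the same new factors to both summands, and they can be evolved together. The other variables are potential ancestors which are required to be unfit at one locus.

Three transitions connect the two loci:

- Selection at locus 1 changes a factor $q_2$ to $x_{10}+q_1q_2=q_2-D$.
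- Selection at locus 2 changes a factor $q_1$ to $q_1-D$.
- Coalescence changes a product $q_1q_2$ to $x_{00}=q_1q_2+D$.

Each produces a second factor $D$. The first two have the sign predicted by Hill and Robertson, while the third has the opposite sign. For a fixed state $(k,l)$ either can dominate. Proposition 2.4 shows that selection dominates after averaging over the dual. The boundary case of admissibility is a Poisson number of potential ancestors with mean $2s$, the law that balances branching against coalescence.

## 3 Set-valued dual

For the lower bounds we follow the ancestor of a sampled individual at locus 1 through the selective events caused by locus 2. Repeated use of (0.3) with $C=C_2$ leads to triangular tableaus, as in [DG].

**Definition 3.1 (Set-valued dual).** Among $n\ge1$ ordered individuals, choose the first one with allele 1 at locus 2, or the last individual if there is none. Let $\mathcal G_n\subset\mathbb I^n$ be the event that the chosen individual has allele 1 at locus 1. It is the disjoint union
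$$\mathcal G_n=\bigcup_{k=0}^{n-2}\Big[(C_2^c)^k\times\{11\}\times\mathbb I^{\,n-k-1}\Big]\ \cup\ \Big[(C_2^c)^{n-1}\times C_1\Big].$$
The dual is $(\mathcal G_{M_t})_{t\ge0}$. The chain $M$ is independent of $X$, starts at $1$, and jumps from $n$

- to $n+1$ at rate $ns_2$;
- to $n-1$ at rate $\binom n2+(n-1)\beta_2$;
- to each of $1,\dots,n-1$ at an additional rate $\alpha_2$;
- to $1$ at an additional rate $r$. □

The duality function is
$$W_n(x)=x^{\otimes n}(\mathcal G_n)=p_1+D\sum_{k=0}^{n-2}q_2^k.\tag{3.1}$$

The chain $M$ is dominated by the birth and death chain on $\{1,2,\dots\}$ with rates $ns_2$ and $\binom n2$. The stationary law of the latter is Poisson with parameter $2s_2$, conditioned to be positive. Comparison with its stationary version gives
$$P[M_t=1]\ge\delta:=\frac{2s_2}{e^{2s_2}-1}\qquad\text{for all }t\ge0.\tag{3.2}$$

**Theorem 2 (Set-valued duality relation).** Put $J_n=\Gamma(p_1,W_n)$. Then $J_n\ge0$, $J_1=v(p_1)$, and
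$$E_x[p_1(t)]=\bar p_1(t)+e^{-\theta_1t}\big(E[W_{M_t}(x)]-p_1\big)+s_1\int_0^te^{-\theta_1\tau}E_x\big[J_{M_\tau}(X_{t-\tau})\big]\,d\tau.\tag{3.3}$$
□

**Proof of Theorem 2.** *(1) Sign of $J_n$.* By continuity we may assume $0<p_2<1$. Put $y_1=x_{11}/p_2$ and $y_0=x_{10}/q_2$. Then
$$D=v(p_2)(y_1-y_0),\qquad W_n=(1-q_2^n)y_1+q_2^ny_0.$$
The first-order operator $\Gamma(p_1,\cdot)$ sends $y_j$ to $v(y_j)$ and $p_2$ to $D$. Hence
$$J_n=(1-q_2^n)v(y_1)+q_2^nv(y_0)+nq_2^{n-1}v(p_2)(y_1-y_0)^2\ge0 .$$
Since $W_1=p_1$, we have $J_1=v(p_1)$.

*(2) Generator relation.* Let $L^0$ be $L$ with $s_1=\alpha_1=\beta_1=0$. Write $q=q_2$ and $d_k=\binom{k+1}2+k\beta_2$. By Lemma 1.2 and (2.1), $L^0p_1=s_2D$ and
$$L^0(Dq^k)=D\Big[d_kq^{k-1}-d_{k+1}q^k+s_2\big((k+2)q^{k+1}-(k+1)q^k\big)-\big(r+(k+1)\alpha_2\big)q^k\Big].$$
Sum over $0\le k\le n-2$. The terms containing $d_k$ and $s_2$ telescope, and we obtain
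$$L^0W_n=d_{n-1}(W_{n-1}-W_n)+ns_2(W_{n+1}-W_n)+r(W_1-W_n)+\alpha_2\sum_{j=1}^{n-1}(W_j-W_n).$$
This is the generator of $M$ applied to $n\mapsto W_n$. By (3.1), the remaining part of $L$ gives
$$(L-L^0)W_n=s_1J_n+\alpha_1-\theta_1W_n .$$

*(3) Integration.* The chain $M$ is dominated by a Yule process. As in Lemma 2.2, the function $w_\tau(x)=E[W_{M_\tau}(x)]$ is therefore smooth. By (2) it satisfies $\partial_\tau w_\tau=L^0w_\tau$. The process
$$\sigma\longmapsto e^{-\theta_1(t-\sigma)}\big(w_{t-\sigma}(X_\sigma)-\bar p_1(\sigma)\big)$$
thus has drift
$$s_1e^{-\theta_1(t-\sigma)}\sum_nP[M_{t-\sigma}=n]\,J_n(X_\sigma).$$
Dynkin's formula on $[0,t]$ gives (3.3). q.e.d.

## 4 Application: The Hill–Robertson effect

### 4.1 Two loci

In this subsection $s_1,s_2>0$ and $r\in[0,\infty)$ are arbitrary. Except in statements about stationary laws, the initial state satisfies
$$D=0,\qquad0<p_1,p_2<1.\tag{4.1}$$

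**Theorem 3 (Linkage disequilibrium and response to selection).** Let the mutation rates be arbitrary, and let $i\in\{1,2\}$.

(a) For every $t>0$, $E[D(t)]<0$.

(b) For every $t>0$,
$$\bar p_i(t)<E[p_i(t)]<E[\hat p_i(t)].$$
In particular, the expected mean fitness is strictly smaller than for two independently evolving loci.

(c) If all four mutation rates are positive, every stationary law $\Pi$ satisfies $\int D\,d\Pi<0$ and
$$\frac{\alpha_i}{\theta_i}<\int p_i\,d\Pi<\frac{\int_0^1p^{2\alpha_i}(1-p)^{2\beta_i-1}e^{2s_ip}\,dp}{\int_0^1p^{2\alpha_i-1}(1-p)^{2\beta_i-1}e^{2s_ip}\,dp}.\tag{4.2}$$
□

**Proof of Theorem 3.** By symmetry we take $i=1$.

(a) This is Corollary 2.5(a) with $a=b=1$.

(b) Under (4.1), $W_n(x)=p_1$ for all $n$. So (3.2) and (3.3) give
$$E[p_1(t)]-\bar p_1(t)\ge s_1\delta\int_0^te^{-\theta_1(t-\sigma)}E[v(p_1(\sigma))]\,d\sigma>0.\tag{4.3}$$

For the upper bound, use the parameters of locus 1 to define
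$$g_t=e^{-\theta_1t}\,T_t^{1/2}1,\qquad f_t(p)=\alpha_1\int_0^tg_\tau(0)\,d\tau+\int_0^pg_t(z)\,dz .$$
Differentiating (1.2) shows that $(G_1f)'=(A_1^{1/2}-\theta_1)f'$. Hence $\partial_tf_t-G_1f_t$ does not depend on $p$. It vanishes at $p=0$, so $\partial_tf_t=G_1f_t$. Since $f_0(p)=p$, it follows that $f_t(p_1)=E[\hat p_1(t)]$.

By (1.3) and Dynkin's formula,
$$E_x[p_1(t)]-f_t(p_1)=s_2\int_0^tE_x\big[g_{t-\sigma}(p_1(\sigma))\,D(\sigma)\big]\,d\sigma.\tag{4.4}$$
Each $g_\tau$ is admissible by Proposition 2.4(a). Corollary 2.5(a) with $b=1$ shows that the integrand is negative for $\sigma>0$.

(c) The first claim is Corollary 2.5(b) with $a=b=1$.

For the lower bound, integrate (3.3) against $\Pi$ and let $t\to\infty$. Since $0\le W_n\le1$, we obtain
$$\int p_1\,d\Pi\ge\frac{\alpha_1}{\theta_1}+\frac{s_1\delta}{\theta_1}\int v(p_1)\,d\Pi .$$
The last integral is positive by (1.1) and (2.6).

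Identity (4.4) holds for every $x$. Integrating it against $\Pi$ gives
$$\int p_1\,d\Pi-\int f_t(p_1)\,d\Pi=s_2\int_0^t\!\int g_\tau(p_1)D\,d\Pi\,d\tau .$$
By Corollary 2.5(b), the right side is negative and decreasing for $t>0$. The one-locus diffusion converges in law to Wright's distribution, so $f_t$ converges boundedly to the right side of (4.2). q.e.d.

Let $\mathrm{Fix}_i$ be the event that $p_i(t)\to1$ as $t\to\infty$.

**Theorem 4 (Fixation probabilities).** Let $\alpha_1=\beta_1=0$, and let $\alpha_2,\beta_2\ge0$ be arbitrary.

(a) We have
$$p_1<P[\mathrm{Fix}_1]<\frac{1-e^{-2s_1p_1}}{1-e^{-2s_1}} .$$

(b) The upper bound is the best one that does not depend on $r$: with the other parameters fixed, $\Phi_{s_1}(p_1)-P[\mathrm{Fix}_1]=O(r^{-2})$ as $r\to\infty$.

(c) If also $\alpha_2=\beta_2=0$, then
$$P[\mathrm{Fix}_1\cap\mathrm{Fix}_2]<P[\mathrm{Fix}_1]\,P[\mathrm{Fix}_2]<\Phi_{s_1}(p_1)\,\Phi_{s_2}(p_2).\qquad\square$$

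**Proof of Theorem 4.** (a) Put $\lambda=2s_2+2$. By (1.1) and (1.3),
$$Le^{\lambda p_1}\ge\lambda\big(\tfrac\lambda2-s_2\big)v(p_1)e^{\lambda p_1}\ge v(p_1).$$
So $e^{\lambda p_1(t)}$ is a bounded submartingale, and
$$\int_0^\infty E[v(p_1(t))]\,dt\le e^\lambda.\tag{4.5}$$
Consequently $p_1(t)$ converges almost surely to $0$ or $1$. Letting $t\to\infty$ in (4.3), with $\theta_1=0$, gives the strict lower bound.

Write $\Phi=\Phi_{s_1}$. Since $G_1\Phi=0$, (1.3) gives $L\Phi(p_1)=s_2\Phi'(p_1)D$. Hence
$$P[\mathrm{Fix}_1]-\Phi(p_1)=s_2\int_0^\infty E\big[\Phi'(p_1(t))\,D(t)\big]\,dt.\tag{4.6}$$
The function $\Phi'$ is admissible, so the integrand is negative for $t>0$ by Corollary 2.5(a).

(b) Insert (2.3), with $a=\Phi'$ and $b=1$, into (4.6). By (2.5),
$$\Phi(p_1)-P[\mathrm{Fix}_1]\le\frac{C}{1+r}\int_0^\infty E[D(t)^2]\,dt,$$
where $C$ depends only on $s_1,s_2$. Lemma 1.2 gives
$$LD^2\le-2(r-s_1-s_2)D^2+v(p_1).$$
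For $r>s_1+s_2$, this and (4.5) bound the last integral by $e^\lambda/(2(r-s_1-s_2))$.

(c) The function $e^{-2s_1p_1-2s_2p_2}$ is annihilated by $G_1$, $G_2$ and $K$, and hence by $L$. Put $Y_i=\exp(-2s_i1_{\mathrm{Fix}_i})$. Bounded convergence gives
$$E[Y_1Y_2]=e^{-2s_1p_1}e^{-2s_2p_2}.$$
Part (a), applied to each locus, says that $E[Y_i]>e^{-2s_ip_i}$. Therefore $Y_1$ and $Y_2$ have negative covariance. Each $Y_i$ is a decreasing affine function of $1_{\mathrm{Fix}_i}$, so the two indicators have negative covariance. The second inequality follows from (a). q.e.d.

**Remark 1.** Allele 0 fixes exactly when allele 1 does not. So Theorem 4(a) also says that linked selection raises the fixation probability of a deleterious allele, while keeping it below the neutral value. This proves the conclusion of [BW] for one linked locus with two alleles. That locus may carry a selective sweep or recurrent deleterious mutation.

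### 4.2 Three loci

Theorem 3(a) does not extend to more loci. Consider the diffusion of Definition 1.1 on the type space $\{0,1\}^3$, without mutation or recombination, and with the additive fitness
$$\chi(u)=u_1+2u_2+3u_3 .$$
Let $D_{12}$ be the covariance of $u_1$ and $u_2$ under $x$.

**Theorem 5 (Reversal of the sign).** Start this process in any product measure with allele frequencies in $(0,1)$. Then $E[D_{12}(t)]>0$ for all sufficiently large $t$. □

**Proof of Theorem 5.** Summing over unordered pairs of distinct types, we have
$$D_{12}=\sum_{\{u,w\}}x_ux_w(u_1-w_1)(u_2-w_2),\qquad V:=\Gamma(\bar\chi,\bar\chi)=\sum_{\{u,w\}}x_ux_w(\chi(u)-\chi(w))^2 .$$
The only pair of equal fitness is $\{110,001\}$, and its coefficient in $D_{12}$ is $+1$. Fix a pair $\{u,w\}$, and put $Y=x_ux_w$ and $z=x_u+x_w$. It suffices to show that $e^tE[Y_t]$ is bounded away from $0$ for the pair $\{110,001\}$ and tends to $0$ for every other pair.

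*Step 1 (Change of measure).* By Girsanov's theorem, the law of the process up to time $t$ has density
$$Z_t=\exp\Big(\bar\chi(X_t)-\bar\chi(X_0)-\frac12\int_0^tV(X_\sigma)\,d\sigma\Big)$$
with respect to the neutral law. Under the neutral law, $e^tY_t/Y_0$ is a martingale with mean 1. Let $Q$ be the law with this density process. Then
$$e^tE[Y_t]=Y_0\,E^Q[Z_t].$$

Passing to $Q$ adds $\Gamma(Y,\cdot)/Y$ to the neutral generator. Under $Q$, therefore, $x_u$ has drift $1-2x_u$ and $x_w$ has drift $1-2x_w$. It follows that $z$ has drift $2(1-z)$ and $Y$ has drift $z-5Y$. In particular
$$E^Q[1-z_t]\le e^{-2t}.$$
The process $Y$ is bounded and its martingale part has variance $O(t)$. Hence $t^{-1}\int_0^tY_\sigma\,d\sigma\to1/5$ in $Q$-probability.

*Step 2 (Unequal fitness).* If $\chi(u)\ne\chi(w)$, then $V\ge Y$. Since $0\le\chi\le6$,
$$Z_t\le\exp\Big(6-\frac12\int_0^tY_\sigma\,d\sigma\Big).$$
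By Step 1, $E^Q[Z_t]\to0$.

*Step 3 (Equal fitness).* For the pair $\{110,001\}$,
$$V\le\sum_yx_y(\chi(y)-3)^2\le9(1-z).$$
Step 1 and Jensen's inequality give $E^Q[Z_t]\ge e^{-6-9/4}$ for all $t$. q.e.d.

**Remark 2.** Our theorems concern the diffusion, and they compare each finite recombination rate with independent loci. We do not prove that $P[\mathrm{Fix}_1]$ is monotone in $r$. Nor do we decide whether the upper bound in Theorem 4(a) holds for more than two loci; Theorem 5 concerns only the sign of the linkage disequilibrium.

## References

[AB] F. Alberti, E. Baake, Solving the selection-recombination equation: ancestral lines and dual processes. *Doc. Math.* 26 (2021), 743–793.

[B] N. H. Barton, Linkage and the limits to natural selection. *Genetics* 140 (1995), 821–841.

[BO] N. H. Barton, S. P. Otto, Evolution of recombination due to random drift. *Genetics* 169 (2005), 2353–2370.

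[BP] S. Bossert, P. Pfaffelhuber, The fixation probability and time for a doubly beneficial mutant. *Stochastic Process. Appl.* 128 (2018), 4018–4050.

[BW] C. W. Birky, J. B. Walsh, Effects of linkage on rates of molecular evolution. *Proc. Natl. Acad. Sci. USA* 85 (1988), 6414–6418.

[CEY] C. Cuthbertson, A. Etheridge, F. Yu, Fixation probability for competing selective sweeps. *Electron. J. Probab.* 17 (2012), no. 31.

[DG] D. A. Dawson, A. Greven, Duality for spatially interacting Fleming-Viot processes with mutation and selection. arXiv preprint, April 2011.

[DK] P. Donnelly, T. G. Kurtz, Genealogical processes for Fleming–Viot models with selection and recombination. *Ann. Appl. Probab.* 9 (1999), 1091–1148.

[EK] S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence.* Wiley, 1986.

[F] J. Felsenstein, The evolutionary advantage of recombination. *Genetics* 78 (1974), 737–756.

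[G] B. H. Good, Linkage disequilibrium between rare mutations. *Genetics* 220 (2022), iyac004.

[HR] W. G. Hill, A. Robertson, The effect of linkage on limits to artificial selection. *Genet. Res.* 8 (1966), 269–294.

[JS] P. A. Jenkins, Y. S. Song, Padé approximants and exact two-locus sampling distributions. *Ann. Appl. Probab.* 22 (2012), 576–607.

[K] M. Kimura, On the probability of fixation of mutant genes in a population. *Genetics* 47 (1962), 713–719.

[KN] S. M. Krone, C. Neuhauser, Ancestral processes with selection. *Theor. Popul. Biol.* 51 (1997), 210–237.

[LK] S. Lessard, A. R. Kermany, Fixation probability in a two-locus model by the ancestral recombination–selection graph. *Genetics* 190 (2012), 691–707.

[LKBW] U. Lenz, S. Kluth, E. Baake, A. Wakolbinger, Looking down in the ancestral selection graph: a probabilistic approach to the common ancestor type distribution. *Theor. Popul. Biol.* 103 (2015), 27–37.

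[MC] G. A. T. McVean, B. Charlesworth, The effects of Hill–Robertson interference between weakly selected mutations on patterns of molecular evolution and variation. *Genetics* 155 (2000), 929–944.

[OK] T. Ohta, M. Kimura, Linkage disequilibrium due to random genetic drift. *Genet. Res.* 13 (1969), 47–55.

## Index of Notation

- $p_i,\ q_i,\ D,\ v$: allele frequencies, linkage disequilibrium, and $v(p)=p(1-p)$ (Subsection 1.1).
- $s_i,\ \alpha_i,\ \beta_i,\ \theta_i,\ r,\ \kappa$: parameters (Subsection 1.1).
- $L,\ \Gamma,\ G,\ A^\gamma,\ K$: operators (Subsection 1.2).
- $\hat p_i,\ \bar p_i$: one-locus diffusion and neutral mean (Subsection 1.2).
- $\mathcal S,\ T_t^\gamma,\ R_t$: test functions, dual semigroup and remainder (Section 2).
- $\mathcal G_n,\ W_n,\ M_t$: set-valued dual, its duality function and its driving chain (Section 3).
- $\Phi_s$: Kimura's fixation probability (0.1).
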